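\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}
\newcommand{\ep}{\epsilon}
\begin{document}

\begin{center}
{\Large Super-Minisuperspace and the Physical Inner Product}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct positive definite inner products on physical states of the
Bianchi type A models of N=1 supergravity, quantized in the triad
representation of Jacobson's variables. Wave packets with four fermions obey
a Klein-Gordon equation whose squared mass, $(1+\alpha)(1-3\alpha)/2$, depends
on the factor ordering $\alpha$. For types I, II, VII$_0$ and IX, suitably
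oriented, the instantaneous positive frequency norm converges at the
singularity when this quantity is positive, and is undefined there when it is
negative. For type VIII the same norm converges at large volume, and for type
VI$_0$ a null symmetry takes its place. With the triads ordered on the left,
each of the six types acquires an infinite dimensional Hilbert space of
four-fermion states. A duality gives the corresponding results for two fermions.
\end{abstract}

\section{Introduction}

In supergravity the hamiltonian constraint follows from the supersymmetry
constraints \cite{Teit}, and this has long made the theory attractive for
quantum cosmology. Solving the constraints is, however, only the first half of
quantization. The solutions yield no probabilities until they are given a
positive inner product.

For the homogeneous models, the first half has been studied in detail.
Capovilla and Guven \cite{CG} quantized all Bianchi type A models in
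Jacobson's variables \cite{Jac}, with a one-parameter family of factor
orderings. As in the metric treatments \cite{DHO,ATY}, they found in general
only a state without fermions and a state with six. Csord\'as and Graham
\cite{CsG} showed that the ansatz used in the intermediate sectors was too
narrow. They obtained infinitely many states with two and four fermions by
acting with two supersymmetry generators on a solution of a Wheeler-De Witt
equation. Damour and Spindel \cite{DS1,DS2} later described the full solution
space of type IX, for one ordering.

The second half was explicitly left open in \cite{CG,CsG}. A search for
conserved positive densities succeeded only in very simple cases \cite{Moniz},
and the reality conditions have been implemented in the quantum theory of an
isotropic model \cite{ES}. For pure gravity there are constructions based on
symmetries of minisuperspace \cite{ATU}, and an analysis of type IX that relies
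in part on WKB arguments \cite{Marolf}. Closest to our approach is Wald's
proposal to define positive frequency asymptotically at the singularity
\cite{Wald,HW}. We know of no earlier construction of a physical Hilbert space
for supergravity of type VIII or IX with arbitrary anisotropy.

In this paper we give such a construction. Let $\alpha$ be the ordering
constant of \cite{CG}, and $M^{ab}$ the symmetric matrix that specifies the
Bianchi type. The states we use are of the Csord\'as-Graham form. Their
amplitude $f$ satisfies
\[
\ddot f+B(t)f=0,\qquad B(t)=(-\Delta-2)+\mu^2+V(t),\qquad
\mu^2=\tfrac12(1+\alpha)(1-3\alpha).
\]
Here $t$ is proportional to the logarithm of the volume, $\Delta$ is the
Laplacian on the space of anisotropies, and $V$ is the potential
(\ref{KG}) below. We call the state a {\it packet} if the Cauchy data of $f$ are
smooth, and of compact support modulo diffeomorphisms. When $B(t)$ is strictly
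positive, a packet has the instantaneous norm
\[
N_t(f)=(f,B^{1/2}f)+(\dot f,B^{-1/2}\dot f),
\]
which depends on an arbitrary choice of $t$. Our results remove this choice.

\medskip\noindent
{\bf (A)} For every type A model and every real $\alpha$, packets are physical
four-fermion states, and different amplitudes give different states. For types
I and IX, every smooth four-fermion physical state that is supported in the
causal future and past of a compact subset of minisuperspace is a packet.

\medskip\noindent
{\bf (B)} In each of the following cases the packets carry a positive definite
inner product, compatible with the conserved Klein-Gordon form in the sense of
(\ref{compat}):
\begin{center}
\begin{tabular}{llll}
type & signature of $M$ & ordering & squared norm\\ \hline
I, II, VII$_0$, IX & $M\ge0$ & $-1<\alpha<1/3$ & $\lim_{t\to-\infty}N_t$\\
VIII & $(+,+,-)$ & $\alpha<2$ & $\lim_{t\to+\infty}N_t$\\
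VI$_0$ & $(+,-,0)$ & $\alpha=0$ & see (\ref{six})
\end{tabular}
\end{center}
In the first line, it is the only compatible product, continuous in the
asymptotic energy, for which the inverse of the asymptotic volume momentum is
symmetric.

\medskip\noindent
{\bf (C)} The interval in the first line is sharp, up to its endpoints. For
$\alpha\notin[-1,1/3]$, $B(t)$ has negative spectrum near the singularity.
If also $\alpha<2$, some packets grow exponentially as $t\to-\infty$.

\medskip\noindent
{\bf (D)} The same statements hold for two-fermion states, with
$\alpha\to1-\alpha$ and $M\to-M$.

\medskip
Thus the ordering $\alpha=0$ of \cite{CG} gives a Hilbert space of four-fermion
states for all six types, and their ordering $\alpha=1$ gives one of
two-fermion states. The self-dual value $\alpha=1/2$ has $\mu^2=-3/8$. This is
the tachyonic mass found in \cite{DS1} by a quite different calculation, which
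checks our formula. By (C), that ordering does not admit the construction at
the singularity.

Some questions remain open. The sign of $M$ encodes the orientation of the
triad, and we prove positivity only for the signs in the table. We do not
treat the endpoints in (C), or type VI$_0$ with $\alpha\ne0$. For types II,
VI$_0$, VII$_0$ and VIII we do not show that the packets exhaust the localized
states. No boundary condition is imposed at large volume in type IX. The empty
and filled states are not localized, and we assign them no norm.

Sect.~2 recalls the constraints and implements the reality conditions. Sect.~3
collects the geometry of minisuperspace. In sect.~4 we prove (A), and in sect.~5
we prove (B), (C) and (D).

\section{Jacobson's Constraints and Reality Conditions}

Let $E^a_i$ be the homogeneous densitized triad, with $\det E>0$. The co-triad
$e^i_a$ is defined by $E^a_i=\frac12\ep^{abc}\ep_{ijk}e^j_be^k_c$. We set
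\[
v=\det e,\qquad \ell=\log\det E=2\log v,\qquad m_{ij}=M^{ab}e^i_ae^j_b .
\]
With Pauli matrices $\tau_i$, and $\partial_{ai}=\partial/\partial E^a_i$, we
form the matrices $E^a=E^a_i\tau_i$, $e_a=e^i_a\tau_i$ and
$p_a=\tau_i\partial_{ai}$. The last represents the connection. Note that
$[E^a,E^b]=2iv\,\ep^{abc}e_c$. The gravitino $\psi_a$ is an anticommuting column
spinor, and its momentum $\pi^a=\partial/\partial\psi_a$ is a row spinor.
Spinor indices take the values $0,1$.

A wavefunction is smooth in $E$ and polynomial in $\psi$. It is physical if it
is invariant under $SU(2)$ rotations and is annihilated by
\begin{equation}
S=\pi^ap_a,\qquad
T=T_0-2vM^{ab}e_a\psi_b-2\alpha E^a\psi_a,\qquad
T_0=\tfrac12[E^a,E^b]\,p_a\psi_b .
\label{ST}
\end{equation}
These are the quantum supersymmetry constraints of \cite{CG}, with a real
constant, including a sign, absorbed in $M$. The values $\alpha=0$ and
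$\alpha=2$ correspond to placing the connection to the right and to the left of
both triads. Reversing the orientation, $E\to-E$, is equivalent to $M\to-M$.

The reality conditions require $E$ to be real, and identify the conjugate of
$\pi^a$ with
\[
\chi^a=i\ep^{abc}e_b\psi_c .
\]
The $6\times6$ matrix that takes $\psi$ to $\chi$ is Hermitian, of signature
$(4,2)$ and determinant $4\det E$. For each $E$ there is therefore a unique
Hermitian form $\langle\,,\rangle_E$ on polynomials in $\psi$ such that
$\langle1,1\rangle_E=1$ and $(\pi^a)^\dagger=\chi^a$. The product $\Omega$ of
all six $\psi$'s has $\langle\Omega,\Omega\rangle_E=1/(4\det E)$. We define the
indefinite kinematical form
\begin{equation}
\langle\Psi,\Psi'\rangle_{\rm kin}=\int d^9E\;e^{\Phi}\langle\Psi,\Psi'\rangle_E,
\qquad \Phi=\alpha\ell+\tr m .
\label{kin}
\end{equation}
It makes the two constraints adjoint to each other:
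\begin{equation}
T\Psi=-v\,S^\dagger\Psi\qquad\mbox{for rotation invariant }\Psi .
\label{adj}
\end{equation}

To see this, observe that the pairing of a polynomial in $\chi$ with a
polynomial in $\psi$ does not depend on $E$. Integration by parts then gives
$S^\dagger=-e^{-\Phi}(p_a\chi^a)|_\chi\,e^{\Phi}$, with the derivative taken at
fixed $\chi$. Let $\eta$ be an anticommuting row spinor, and define
$\zeta=\zeta_j\tau_j$ by $\eta\psi_b=e_b^j\zeta_j$. The operator
$v^{-1}\eta T_0$ is a vector field $\delta$, with $\delta\psi=0$ and
$\delta E^a_k=i\ep^{abc}\eta e_c\tau_k\psi_b$. Equivalently,
\begin{equation}
\delta e_b=-(\eta\tau_i\psi_b)\tau_i+\tfrac12[e_b,\zeta].
\label{de}
\end{equation}
Applied to $\Phi$, this shows that $T=e^{-\Phi}T_0e^{\Phi}$. The Fierz identity
for the Pauli matrices gives
\[
\ep^{abc}(\eta\tau_i\psi_b)\tau_i\psi_c=\ep^{abc}(\eta\psi_b)\psi_c
=\tfrac12\ep^{abc}\{e_b,\zeta\}\psi_c ,
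\]
so that $\delta\chi^a=-\zeta\chi^a$. On the other hand,
$\eta(p_a\chi^a)|_\chi$ is the vector field $\delta'$ with $\delta'\chi=0$ and
$\delta'E^a_k=-i\ep^{abc}\eta\tau_ke_c\psi_b$. Hence
\[
(\delta-\delta')E^a=[E^a,\zeta],\qquad(\delta-\delta')\chi^a=-\zeta\chi^a .
\]
This is a rotation, and it annihilates invariant wavefunctions. Eq.~(\ref{adj})
follows.

\section{Bianchi formalism}

Rotation invariant functions of $E$ are functions on ${\mathbb R}\times X$,
where $X=SL(3,{\mathbb R})/SO(3)$ and the time coordinate is $t=\ell/\sqrt6$.
Let $L_{ij}=E^a_i\partial_{aj}$ and $L=L_{ii}=\sqrt{3/2}\,\partial_t$. An
invariant function satisfies $L_{ij}h=L_{ji}h$. The De Witt metric enters through
\[
\Box=L^2-L_{ij}L_{ji}=\partial_t^2-\Delta,\qquad
\nabla h\cdot\nabla h'=Lh\,Lh'-L_{ij}h\,L_{ij}h' .
\]
Here $\Delta$ is the Laplacian of $X$, in the metric that gives $\delta E=EY$
the squared length $\tr Y^2$, for $Y$ symmetric and traceless. From
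$L_{ij}\ell=\delta_{ij}$ and
$L_{ik}m_{jl}=\delta_{ik}m_{jl}-\delta_{ij}m_{kl}-\delta_{il}m_{jk}$ we obtain
$Lm=m$, and
\begin{equation}
\begin{gathered}
\nabla\ell\cdot\nabla=2L,\qquad \nabla\tr m\cdot\nabla=2m_{ij}L_{ij},\qquad
\Box\ell=0,\qquad \Box\tr m=-6\tr m,\\
\nabla\tr m\cdot\nabla\tr m=-2U,\qquad U:=2\tr m^2-(\tr m)^2 .
\end{gathered}
\label{id}
\end{equation}
By a change of basis we take $M$ diagonal, with entries $\pm1$ or $0$, and the
nonzero entries first.

The structure constants are $\ep_{abd}M^{dc}$. The diffeomorphisms that survive
the reduction form the adjoint group $K$, which acts on the index $a$ and leaves
$m$ fixed. For types I, II, VI$_0$, VII$_0$, VIII and IX it is the identity
component of
\[
1,\quad{\mathbb R}^2,\quad SO(1,1)\ltimes{\mathbb R}^2,\quad
SO(2)\ltimes{\mathbb R}^2,\quad SO(2,1),\quad SO(3).
\]
Each of these is closed in $SL(3,{\mathbb R})$ and unimodular. Let $\cD$ be the
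space of smooth $K$-invariant functions on $X$ whose support is compact modulo
$K$. We give it the product $(f,f')=\int_X\gamma\bar ff'$, where $\gamma\ge0$ is
a cutoff with $\int_K\gamma(kx)\,dk=1$. By unimodularity, the product does not
depend on $\gamma$, and one may integrate by parts as usual.

We shall need the following fact. {\it For types I, II, VII$_0$ and IX,}
\begin{equation}
\inf_{f\in\cD}\ \frac{(f,-\Delta f)}{(f,f)}=2 .
\label{gap}
\end{equation}
Let $u=\log|E^3|$ and $u'=\log|e_1|$, and let $\nu,\nu'$ be the unit vectors
along $E^3$ and $e_1$. They are orthogonal. One has
\begin{equation}
L_{ij}u=\nu_i\nu_j,\qquad L_{ij}u'=\tfrac12\delta_{ij}-\nu'_i\nu'_j,\qquad
\Delta u=\Delta u'=2 .
\label{u}
\end{equation}
Therefore $\varphi=e^{-u-u'}$ satisfies $-\Delta\varphi=2\varphi$. It is
$K$-invariant for types I and II, and becomes so for VII$_0$ and IX after
averaging over $SO(2)$ or $SO(3)$. Then $(f,(-\Delta-2)f)$ is the integral of
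$\varphi^2|{\rm grad}(f/\varphi)|^2$, which gives the lower bound. Conversely,
the bottom of the spectrum of $-\Delta$ on $L^2(X)$ is the squared length of the
half sum of the positive roots \cite{Helg}, which is $2$. For $h$ of compact
support on $X$, the invariant function $(\int_K|h(kx)|^2dk)^{1/2}$ has the norm
of $h$ and no larger Dirichlet integral. Smoothing it gives the upper bound.

\section{Wave Packets in Super-Minisuperspace}

\subsection{The scalar equation}

For a rotation invariant function $g(E)$, consider the four-fermion state
\begin{equation}
\Psi=S_0S_1(g\,\Omega).
\label{ansatz}
\end{equation}
It is rotation invariant. Since the components of $S$ anticommute, $S\Psi=0$.
The polynomial form of Jacobson's constraints makes $T\Psi$ easy to compute for
every $\alpha$.

Let $\lambda^c$ be the column spinor $(-\pi^c_1\Omega,\ \pi^c_0\Omega)$. From
$\{\psi^A_b,S_B\}=(p_b)^A{}_B$ and $\psi_b\Omega=0$ we get
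$\psi_b\Psi=p_bp_c\lambda^cg$. Hence
\[
T\Psi=-2\,(Z_dF^d+\alpha E^bp_b)\,p_c\lambda^cg ,
\]
where the matrices $Z_d$ and $F^d$ have components
\[
Z_d^l=ve^l_d=\tfrac12\ep_{dab}\ep_{ijl}E^a_iE^b_j,\qquad
F^d_n=\tfrac12\ep^{dab}\ep_{ijn}\partial_{ai}\partial_{bj}+M^{dc}\partial_{cn}.
\]
Define the scalar and vector constraints
\[
\cH=2Z^k_dF^d_k+2\alpha(L+1),\qquad \cV_c=\ep_{cbd}E^b_jF^d_j .
\]
We now move the derivative in $p_c$ to the left, using
\begin{gather*}
[\partial_{ck},Z^l_d]=\ep_{dcb}\ep_{kjl}E^b_j,\qquad
\ep_{kjl}\tau_l\tau_n\tau_k=-2i\delta_{jn},\\
Z_dF^d=Z^k_dF^d_k-iE^b\cV_b,\qquad
E^bp_bp_c\,g=p_c(L+1)g .
\end{gather*}
The last relation follows from $L_{ij}g=L_{ji}g$ and
$\tau_i\tau_j\tau_i=-\tau_j$. The outcome is
\begin{equation}
T\Psi=-\big[(\partial_{ck}\cM)\tau_k+4i\,\cV_cg\big]\lambda^c,\qquad
\cM=\cH g-2iE^b\,\cV_bg .
\label{key}
\end{equation}
So $\Psi$ is physical whenever $\cH g=0$ and $\cV_cg=0$.

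The second order part of $\cV_c$ is $\ep_{ijk}\partial_{ci}L_{kj}$, which
vanishes on rotation invariant functions. The remainder generates $K$. Thus
$\cV_cg=0$ says that $g$ is $K$-invariant. For the scalar constraint, note that
$2Z^k_dF^d_k=\Box+2L+2m_{ij}L_{ij}$. By (\ref{id}),
\begin{equation}
\cH=\Box+\nabla\Theta\cdot\nabla+2\alpha,\qquad\Theta=(1+\alpha)\ell+\tr m .
\label{H}
\end{equation}
Set $f=e^{\Theta/2}g$. The operator acting on $f$ is
$\Box-\frac12\Box\Theta-\frac14\nabla\Theta\cdot\nabla\Theta+2\alpha$. Using
(\ref{id}) once more, $\cH g=0$ becomes
\begin{equation}
\ddot f+B(t)f=0,\qquad B=-\Delta-2+\mu^2+V,\qquad
V=\tfrac12U+(2-\alpha)\tr m,
\label{KG}
\end{equation}
with $\mu^2=2+2\alpha-\frac32(1+\alpha)^2=\frac12(1+\alpha)(1-3\alpha)$.

Since $X$ is complete, Cauchy data in $\cD\oplus\cD$ determine a unique global
solution, whose data stay in $\cD\oplus\cD$ by finite propagation speed. These
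solutions are the packets, and we denote their space by $\cP$.

Let $D_a=\sum_i\partial_{ai}^2$. The anticommutator used above also gives, with
no sum on $a$,
\begin{equation}
\psi^0_a\psi^1_a\,S_0S_1(g\Omega)=(D_ag)\,\Omega,\qquad
S_0S_1\,\psi^0_a\psi^1_a\Psi=D_a\Psi\quad\mbox{if }S\Psi=0 .
\label{lap}
\end{equation}
By the first relation, $g$ is harmonic in the nine variables $E$, and hence
analytic, on any open set where (\ref{ansatz}) vanishes. A packet is zero on
some open set. Its state can therefore vanish identically only if $g=0$.

\subsection{Completeness for types I and IX}

Let $K$ be compact, and let $d$ be the distance from the origin of $X$. Suppose
that $\Psi$ is a physical four-fermion state supported in the region
$d\le R_0+|t|$. We show that it is a packet, adapting the usual proof of
Hartogs' extension theorem.

If $e^{s_1}\ge e^{s_2}\ge e^{s_3}$ are the singular values of $E$, then
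$\ell=\sum s_a$ and $d^2=\sum(s_a-\ell/3)^2$. We have
$|s_2-\ell/3|\le d/\sqrt6$ and $|s_a-\ell/3|\le\sqrt{2/3}\,d$. On the support of
$\Psi$, it follows that
\[
{\rm(i)}\ \ |\ell|\le6|s_2|+\sqrt6R_0,\qquad
{\rm(ii)}\ \ s_3\ge-R_0\ \mbox{ or }\ s_1\le R_0 .
\]
The two singular values of the pair $(E^2,E^3)$ interlace those of $E$. By (i),
the part of the support lying over a compact set of linearly independent pairs
is compact. By (ii), it is empty over the open set $O$ of pairs with one
singular value above $e^{R_0}$ and the other below $e^{-R_0}$.

We may therefore extend $\Psi$ by zero to all $E^1\in{\mathbb R}^3$. Write
$\psi^0_1\psi^1_1\Psi=b\,\Omega$, and let $g=D_1^{-1}b$ be the Newton potential
of $b$ in the variable $E^1$. It is smooth and rotation invariant. By the second
relation in (\ref{lap}), $S_0S_1(g\Omega)=\Psi$. Now $g$ vanishes over $O$, and
is analytic in the connected region $d>R_0+|t|$. So it vanishes throughout that
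region.

Finally, $T\Psi=0$ and (\ref{key}) give
$(\partial_{ck}\cM)\tau_k=-4i\cV_cg$. The right hand side is linear in the
traceless part of $\cM$, with analytic coefficients. Differentiating once more,
$\sum_cD_c\cM$ equals terms of lower order in $\cM$. This is an elliptic system
with analytic coefficients, so $\cM$ is analytic. It vanishes on an open set,
hence everywhere. Thus $\cH g=\cV_cg=0$, and (A) is proved.

\section{Inner Product. Triad Representation}

On $\cP$ the Klein-Gordon form
\[
Q(f,f')=i(f,\dot f')-i(\dot f,f')
\]
is Hermitian, nondegenerate and independent of $t$. We call a positive definite
product {\it compatible} if
\begin{equation}
\langle f,f\rangle=\sup_{0\ne f'\in\cP}\frac{|Q(f,f')|^2}{\langle f',f'\rangle}.
\label{compat}
\end{equation}
Equivalently, $Q=\langle\,\cdot\,,\cJ\,\cdot\,\rangle$, where $\cJ$ is a
self-adjoint involution of the completion. This completion is the physical
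Hilbert space. It splits into positive and negative frequency parts, on which
the product equals $+Q$ and $-Q$.

The form $Q$ is tied to the reality conditions in the following way. Let $\phi$
be an invariant four-fermion wavefunction of compact support, and $\Psi_f$ the
state of the packet $f$. Moving $S_0S_1$ across (\ref{kin}) and averaging over
$K$, we get $\langle\Psi_f,\phi\rangle_{\rm kin}=\int dt\,(f,j_\phi)$ for a
source $j_\phi$ of compact support modulo $K$. Let $f_\phi$ be $-i$ times the
retarded minus the advanced solution of (\ref{KG}) with this source. It is a
packet, and Green's identity gives
\[
Q(f,f_\phi)=\langle\Psi_f,\phi\rangle_{\rm kin}.
\]
So $\langle f_{\phi'},f_\phi\rangle=Q(\cJ f_{\phi'},f_\phi)$ is the kinematical
pairing of $\phi$ with the physical vector $\cJ f_{\phi'}$, extended by
continuity. This is the structure used in refined algebraic quantization.

Whenever $B(t)$ has a positive lower bound on $\cD$, we take its Friedrichs
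extension and put $\omega=B^{1/2}$. The norm $N_t$ of the introduction is then
compatible. Indeed, $|Q(f,f')|^2\le N_t(f)N_t(f')$ by the Schwarz inequality,
and equality is approached as the data of $f'$ tend to
$(\omega^{-1}\dot f,-\omega f)$.

From now on $k=2-\alpha$. For a Hermitian form we abbreviate $\cE(f,f)$ to
$\cE(f)$.

\subsection{Types I, II, VII$_0$ and IX}

Let $M\ge0$ and $k>0$, and let $x_1\ge x_2\ge x_3\ge0$ be the eigenvalues of
$m$. Then
\[
U=(x_1-x_2)^2+x_3^2-2x_3(x_1+x_2)\ge-2x_3\tr m,\qquad
x_3^3\le\det m=e^{\sqrt6\,t}\det M .
\]
Choose $t_0$ so that $(\det m)^{1/3}\le k/2$ for $t\le t_0$. In this range, and
on all of $X$,
\begin{equation}
V\ge0,\qquad \dot V=\sqrt{2/3}\,(U+k\tr m)\ge0 .
\label{mono}
\end{equation}
The fermionic term $k\tr m$ has thus removed the negative part of the
Mixmaster potential. Consider the energy
\[
\cE_t(f)=\|\dot f\|^2+(f,B(t)f)=Q(f,i\dot f),\qquad \dot\cE_t(f)=(f,\dot Vf).
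\]
By (\ref{mono}), it decreases toward the singularity.

Suppose now that $-1<\alpha<1/3$, so that $\mu>0$. By (\ref{gap}) and
(\ref{mono}), $B(t)\ge\mu^2$ for $t\le t_0$. The limit
$\cE=\lim_{t\to-\infty}\cE_t$ therefore exists on $\cP$, and is a Hermitian form
by polarization. The inequality
\[
|Q(f,f')|^2\le\mu^{-2}\,\cE_t(f)\,\cE_t(f')
\]
holds for each $t\le t_0$, and its left hand side is constant. So it holds for
$\cE$ too. As $Q$ is nondegenerate, $\cE$ is positive definite.

We pass from the energy to an inner product as one does for a stationary field
\cite{AM,Kay}. On the completion of $\cP$ with respect to $\cE$ there is a
bounded self-adjoint operator $C$ with $Q(f,f')=\cE(f,Cf')$. It is a Dirac
observable, namely the inverse of the momentum $i\partial_t$ at the singularity.
Define
\begin{equation}
\langle f,f'\rangle=\cE(f,|C|f').
\label{nine}
\end{equation}
If a packet has zero norm, then $Cf=0$, so $Q(f,\cdot)=0$ and $f=0$. The product
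is therefore positive definite. It is compatible, with $\cJ={\rm sgn}\,C$.

It is also unique in the sense stated in (B). Any other product continuous in
$\cE$ has the form $\cE(f,Yf')$, with $Y\ge0$ bounded. Symmetry of $C$ means
$YC=CY$. Compatibility means $C=Y^{1/2}\cJ Y^{1/2}$, with $\cJ$ a self-adjoint
involution on the closure of the range of $Y$. These relations force $\cJ$ to
commute with $Y$. Hence $C^2=Y^2$, and $Y=|C|$.

It remains to identify (\ref{nine}) with the limit of $N_t$. The operator $C_t$
associated with $\cE_t$ acts on Cauchy data by
$(f,\dot f)\mapsto(iB^{-1}\dot f,-if)$. So $C_t^2=B^{-1}$, and
$N_t(f)=\cE_t(f,|C_t|f)$. The spectral theorem gives the representation of
$N_t$ as a geometric mean of forms (cf.\ \cite{PW}),
\[
N_t(f)=\frac2\pi\int_0^\infty ds\ \inf_{f'\in\cP}
\big[\cE_t(C_tf')+s^{-2}\cE_t(f-f')\big].
\]
The same formula without subscripts gives $\langle f,f\rangle$. Since
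$\cE_t\ge\cE$,
\[
\cE_t(C_tf')=\sup_{f''}\frac{|Q(f',f'')|^2}{\cE_t(f'')}\le\cE(Cf').
\]
For each $s$, the upper limit of the integrand is then at most the integrand
for $\cE$. Moreover, the integrand is dominated by
$\min\{\cE(Cf),s^{-2}\cE_{t_0}(f)\}$. Hence
$\limsup N_t(f)\le\langle f,f\rangle$. Apply this to $f'$ in the inequality
$N_t(f)\ge|Q(f,f')|^2/N_t(f')$, and take the supremum over $f'$. By
(\ref{compat}), $\liminf N_t(f)\ge\langle f,f\rangle$. This proves the first
line of (B).

We turn to (C), where $\mu^2<0$. By (\ref{gap}), there are $f_0\in\cD$ and
$\kappa>0$ such that $(f_0,(-\Delta-2+\mu^2)f_0)<-\kappa^2\|f_0\|^2$. As
$t\to-\infty$, $V\to0$ uniformly on the support of $f_0$. Thus
$(f_0,B(t_1)f_0)<-\kappa^2\|f_0\|^2$ for all sufficiently negative $t_1$, and
$N_{t_1}$ is undefined.

If $\alpha<2$, take such a $t_1\le t_0$, and the packet with data
$(f_0,-\kappa f_0)$ at $t_1$. Its energy is negative at $t_1$ and, by
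(\ref{mono}), at all earlier times. There $y=\|f\|^2$ obeys
\[
\ddot y=4\|\dot f\|^2-2\cE_t(f)>\dot y^2/y .
\]
So $\log y$ is convex, with slope $-2\kappa$ at $t_1$, and
$y(t)\ge y(t_1)\,e^{2\kappa(t_1-t)}$ for $t\le t_1$.

\subsection{Type VIII}

Let $k>0$. The eigenvalues of $m$ are now $x_1,x_2,-x_3$, with all $x_a>0$. Put
$\Sigma=x_1+x_2+x_3$, so that $\Sigma\ge3e^{\sqrt{2/3}\,t}$. Since
$U=(x_1-x_2)^2+x_3^2+2x_3(x_1+x_2)\ge x_3^2$, we have
\[
V=\tfrac12U+k\Sigma-2kx_3\ge\tfrac14U+k\Sigma-4k^2 .
\]
For large $t$, $B$ is therefore bounded above and below by constant multiples
of $-\Delta+U+k\Sigma$. Its form domain does not depend on $t$. Also $|\dot V|$
and $|\ddot V|$ are bounded by multiples of $U+k\Sigma$. Writing $c$ for
positive constants independent of $t$ and $f$, we obtain
\begin{equation}
\omega\ge\omega_0(t):=c\,e^{t/\sqrt6},\qquad
\|\omega^{-1}\dot B\omega^{-1}\|+\|\omega^{-1}\ddot B\omega^{-1}\|\le c .
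\label{adia}
\end{equation}

The derivative of $N_t$ need not be integrable. As in proofs of the adiabatic
theorem \cite{ASY}, we add a small correction that cancels it to leading order.
For $s>0$ let $R=(B+s^2)^{-1}$ and $W=R\dot BR=-\dot R$, and define
\[
n_s=(f,BRf)+(\dot f,R\dot f),\qquad y_s=4s^2\re(f,WR\dot f).
\]
Then $N_t=\frac2\pi\int_0^\infty n_s\,ds$. The equation of motion gives
$\dot n_s=s^2(f,Wf)-(\dot f,W\dot f)$. With $RB=1-s^2R$ and
$\partial_sW=-2s(RW+WR)$, it also gives
\[
\dot y_s=-s(\dot f,\partial_sW\dot f)-4s^2(f,Wf)-s^3(f,\partial_sWf)+r_s,
\]
where $r_s=4s^2\re\big(f,\partial_t(WR)\,\dot f\big)$. Adding these,
\begin{equation}
\dot n_s+\dot y_s=-\partial_s\big[s(\dot f,W\dot f)+s^3(f,Wf)\big]+r_s .
\label{exact}
\end{equation}
The bracket vanishes at $s=0$. It tends to zero as $s\to\infty$, locally
uniformly in $t$, because $|(h,Wh)|\le cs^{-4}\|\omega h\|^2$.

To estimate the remainder, expand
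\[
\partial_t(WR)=R\ddot BR^2-2R\dot BR\dot BR^2-R\dot BR^2\dot BR .
\]
From (\ref{adia}), $\|\omega R\omega\|\le1$ and $\|s^2R\|\le1$, it follows that
$|y_s|+|r_s|\le c\,\|\omega Rf\|\,\|\omega R\dot f\|$. Now
$\int_0^\infty\|\omega Rh\|^2ds=\frac\pi4(h,\omega^{-1}h)$. So the Schwarz
inequality yields
\[
\int_0^\infty(|y_s|+|r_s|)\,ds\le c\,\|\omega^{-1/2}f\|\,\|\omega^{-1/2}\dot f\|
\le c\,N_t/\omega_0 .
\]
Set $\tilde N_t=N_t+\frac2\pi\int_0^\infty y_s\,ds$. Integrating (\ref{exact}),
we find
\[
|\tilde N_t-N_t|\le c\,N_t/\omega_0,\qquad |d\tilde N_t/dt|\le c\,N_t/\omega_0 .
\]
As $1/\omega_0$ is integrable, $\log\tilde N_t(f)$ converges as $t\to+\infty$,
uniformly in $f\ne0$. Hence $\langle f,f\rangle=\lim N_t(f)$ exists and is
strictly positive, and $N_t(f)/\langle f,f\rangle\to1$ uniformly in $f$. The
uniformity carries (\ref{compat}) over to the limit. This proves the second
line of (B).

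\subsection{Type VI$_0$}

Let $\alpha=0$ and $M={\rm diag}(1,-1,0)$. The nonzero eigenvalues of $m$ are
$e^{u+r}$ and $-e^{u-r}$, with $u=\log|E^3|$ as before. The functions $u$, $r$
and $w=\ell-\frac32u$ are global coordinates on the quotient of
${\mathbb R}\times X$ by $K$. From (\ref{u}) and $m_{ij}\nu_j=0$,
\[
\nabla u\cdot\nabla u=\nabla u\cdot\nabla\tr m=0,\qquad
\nabla u\cdot\nabla\ell=2,\qquad\Box u=-2 .
\]
Substituting $\tr m=2e^u\sinh r$ and $U=4e^{2u}\cosh^2r$ in (\ref{id}), we get
\[
\nabla r\cdot\nabla u=\nabla r\cdot\nabla\ell=0,\qquad
\nabla r\cdot\nabla r=-2,\qquad\Box r=-2\tanh r .
\]
With subscripts denoting derivatives, (\ref{H}) becomes
\begin{equation}
\tfrac12\rho\,\cH g=\partial_u(\rho g_w)+\rho g_{uw}-\partial_r(\rho g_r),\qquad
\rho=e^{3u+\tr m}\cosh r .
\label{pp}
\end{equation}
Translation along the null direction $\partial_w$ is a symmetry, and maps $\cP$
to itself.

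The vector $\partial_u-\frac32\partial_w$ is tangent to the slices of constant
$t$, and $L=\partial_u+\frac32\partial_w$. Up to a positive constant, which we
set to one, $Q(g,g')=i\int\rho\,(\bar g\,Lg'-g'L\bar g)\,du\,dr$. Let
$A=i\partial_w$. We subtract from $Q(g,Ag')$ the vanishing integral of
$(\partial_u-\frac32\partial_w)(\rho\bar gg'_w)$, use (\ref{pp}), and integrate
by parts in $r$. This gives
\[
\cE(g,g'):=Q(g,Ag')=\int\rho\,(3\bar g_wg'_w+\bar g_rg'_r)\,du\,dr .
\]
This energy is conserved. It controls $g$ locally, because
\begin{equation}
|g(u,r)|^2\le\Big(\int_r^\infty\rho^{-1}dr'\Big)\int\rho\,|g_r|^2dr' ,
\label{hardy}
\end{equation}
and the first integral is finite. In particular, $\cE$ is positive definite.

The translations form a unitary group on the completion of $\cP$ with respect
to $\cE$. They preserve $\cP$ and are strongly differentiable on it. Hence $\cP$
is a core for their self-adjoint generator $A$ (\cite{RS}, Theorem VIII.10).

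Fix a packet $g$. After a tangential integration by parts, $Q(g,g')$ involves
only $g'$ and $g'_w$ on a compact set. By (\ref{hardy}), it is continuous in the
energy of $g'$. So $Q(g,g')=\cE(Cg,g')$ for some vector $Cg$ in the completion.
Then $\cE(Cg,Ag')=\cE(g,g')$ on the core, which means that $ACg=g$. It follows
that $A$ has dense range, that it is injective, and that $\cP$ lies in the
domain of $A^{-1}$. We may therefore define the positive definite product
\begin{equation}
\langle g,g'\rangle=\cE(g,|A|^{-1}g').
\label{six}
\end{equation}
The space $|A|^{-1/2}\cP$ is dense, since it contains $|A|^{-1/2}A\cP$ and $\cP$
is a core. Thus (\ref{six}) is compatible, with $\cJ={\rm sgn}\,A$. This
completes the proof of (B).

\subsection{Two-fermion states}

The remaining sector is reached by a version of D'Eath's fermionic Fourier
transform \cite{DE}. Define an antilinear map $\star$, from fermion number $n$
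to $6-n$, by the Berezin integral
\[
\int d^6\psi\,(\star\Psi)\,\Psi'=e^{\Phi}\langle\Psi,\Psi'\rangle_E
\qquad\mbox{for all }\Psi' .
\]
It commutes with rotations and preserves supports. The operator $S$ has
constant coefficients, so up to sign it is its own transpose under
$\int d^9E\,d^6\psi$. Therefore $S^\dagger\Psi=0$ if and only if
$S{\star}\Psi=0$. By (\ref{adj}), for invariant $\Psi$,
\begin{equation}
T\Psi=0\iff S\,{\star}\Psi=0 .
\label{dual}
\end{equation}
Let $T'$ and $\star'$ be built from $\Phi'=\ell-\Phi$, that is, from the
parameters $(1-\alpha,-M)$. As for any Hodge star,
\[
\star'\star=\pm e^{\Phi+\Phi'}\langle\Omega,\Omega\rangle_E=\pm\tfrac14 .
\]
Applying the primed version of (\ref{dual}) to $\star\Psi$ shows that
$T'{\star}\Psi=0$ if and only if $S\Psi=0$.

Thus $\star$ is a bijection from the physical two-fermion states of the model
$(\alpha,M)$ onto the physical four-fermion states of the model
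$(1-\alpha,-M)$. Transporting the packets and their inner products with it
proves (D). In particular, the two-fermion states of type IX, with $M<0$, have
their Hilbert space for $2/3<\alpha<2$.

\end{document}
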